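\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb, enumerate}

\newcommand \br{\mathbb{R}}
\newcommand \ag{\mathfrak a}
\newcommand \m{\mathfrak m}
\newcommand \id{\mathrm{id}}
\newcommand \Ker{\operatorname{Ker}}
\newcommand \Span{\operatorname{Span}}
\newcommand \Spec{\operatorname{Spec}}
\newcommand \Tr{\operatorname{Tr}}
\newcommand \<{\langle}
\renewcommand \>{\rangle}
\newcommand \mU{\mathcal{U}}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{prop*}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\begin{document}

\title{The Osserman and the conformal Osserman problems in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 53C35, 53C18, secondary: 53B20, 53C24}
\keywords{Jacobi operator, Weyl tensor, symmetric space, Osserman manifold}

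\begin{abstract}
We prove that an irreducible symmetric space $M_0$ of rank at least two is determined by the eigenvalues of its Jacobi operators, even when these are known only up to a homeomorphism of the unit sphere. Suppose that every unit tangent sphere of a Riemannian manifold $M^n$ admits a continuous map of nonzero degree to a unit tangent sphere of $M_0$ which preserves the spectrum of the Jacobi operator. Then $M^n$ is locally isometric to $M_0$. If $n>5$ and the same holds for the Jacobi operators of the Weyl tensors, up to a positive factor, then $M^n$ is locally conformally equivalent to $M_0$.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

There are two well-studied ways to recognize a symmetric space $M_0$ from pointwise curvature data. The first uses a whole tensor. Tricerri and Vanhecke proved that a manifold which has, at every point, the curvature tensor of an irreducible symmetric space is locally isometric to that space \cite{TV}. Nikolayevsky proved the conformal counterpart, for the Weyl tensor, first for the rank-one spaces and for the compact simple Lie groups and their duals \cite{N3,N4}, and then for all symmetric spaces of dimension $n>5$ without factors of constant curvature \cite{N5}.

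The second way uses only eigenvalues. For an algebraic curvature tensor $R$ on a Euclidean space $V$ and $X\in V$, the \emph{Jacobi operator} is the symmetric operator $R_XY=R(Y,X)X$. We write $\Spec R_X$ for the list of its eigenvalues, with multiplicities. The tensor is called \emph{Osserman} if $\Spec R_X$ is constant on the unit sphere $S(V)$. The Osserman Conjecture \cite{Oss} says that this property characterizes the flat and the rank-one symmetric spaces. Its conformal version says the same for the Weyl tensor, up to conformal equivalence. By the work of Chi and Nikolayevsky \cite{Chi,N1,N2}, summarized in \cite[Section~1]{N3}, both hold for $n>4$, provided that for $n=16$ no eigenvalue has multiplicity $7$ or $8$.

In higher rank the spectrum is a nonconstant function on the unit sphere, so one has to say how two such functions are compared. We use only the topology of the sphere.

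\begin{definition*}
Let $R$ and $R^0$ be algebraic curvature tensors on Euclidean spaces $V$ and $V_0$ of the same dimension. We say that $R$ is \emph{spectrally modeled on} $R^0$ if there is a continuous map $\iota:S(V)\to S(V_0)$ of nonzero degree such that $\Spec R_X=\Spec R^0_{\iota(X)}$ for all $X\in S(V)$.
\end{definition*}

For instance, $\iota$ may be a linear isometry or any homeomorphism. It need not respect distances, antipodal points or eigenspaces. When $R^0$ is the curvature tensor of a rank-one space, the condition says exactly that $R$ is Osserman with the eigenvalues of $R^0$. This leads to the following question.
\begin{quote}
\emph{Is a symmetric space of higher rank determined by its Jacobi spectrum, and is its conformal class determined by the Jacobi spectrum of its Weyl tensor?}
\end{quote}
We know of no earlier result on this question, even for linear $\iota$. We prove the following.

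\begin{theorem*}
Let $M_0$ be an irreducible symmetric space of rank at least two or, more generally, an Einstein symmetric space of nonzero scalar curvature with no de Rham factors of rank one. Let $R^0$ and $W^0$ be its curvature tensor and its Weyl tensor at a point. Let $M^n$ be a connected smooth Riemannian manifold, $n=\dim M_0$.
\begin{enumerate}[\rm 1.]
\item If at every point the curvature tensor of $M^n$ is spectrally modeled on a positive multiple of $R^0$, then the multiple is constant and, after scaling it to $1$, $M^n$ is locally isometric to $M_0$.
\item If $n>5$ and at every point the Weyl tensor of $M^n$ is spectrally modeled on a positive multiple of $W^0$, then $M^n$ is locally conformally equivalent to $M_0$.
\end{enumerate}
\end{theorem*}

The manifold need not be complete, and the maps $\iota$ and the multiples need not depend continuously on the point. The restriction $n>5$ excludes only $SU(3)/SO(3)$ and its dual. Together with the rank-one results quoted above, the Theorem answers the question for all irreducible symmetric spaces of dimension $n>5$ other than the two Cayley planes, which we do not treat.

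Because the hypothesis is topological, it also gives a global statement in which the comparison map need not preserve the fibers.

\begin{corollary*}
Let $M_0$ be as in the Theorem and of noncompact type. Let $N^n$ be a complete manifold locally isometric to $M_0$, and let $M^n$ be a complete connected Riemannian manifold. Suppose that there is a homotopy equivalence $SM^n\to SN^n$ of the unit tangent bundles which preserves the spectrum of the Jacobi operator. Then $M^n$ is locally isometric to $M_0$.
\end{corollary*}

The new ingredient is algebraic: in higher rank, unlike in rank one, the spectrum determines the tensor itself. The proof has three parts.
\begin{enumerate}[(i)]
\item In nonnegative curvature, the Ricci tensor gives a sharp bound on the speed at which the square roots of the Jacobi eigenvalues can vary. The formula behind this bound also underlies Raki\'c's duality principle \cite{Rak}.
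\item Nonzero degree forces the bound to be attained. This extends to orbit spaces the classical fact that a $1$-Lipschitz self-map of a sphere of nonzero degree is an isometry (compare the antipodal arguments in \cite{DGS}).
\item When the bound is attained, the operators $R(A,B)$ generate a group which preserves the spectrum. We then apply Simons' holonomy theorem \cite{Sim}, in the spirit of Ballmann's proof of rank rigidity \cite{Bal}.
\end{enumerate}
The passage from the tensor to the metric is that of \cite{TV} and \cite{N5}.

\smallskip

In Section~\ref{s:geo} we state the algebraic Proposition and deduce the Theorem and the Corollary from it. Section~\ref{s:alg} contains its proof. The examples of Section~\ref{s:ex} show that the conditions on the degree and on the rank in the Proposition are both needed.

\section{Proof of the Theorem}
\label{s:geo}

We call two algebraic curvature tensors \emph{congruent} if a linear isometry takes one to the other. Symmetric spaces are taken simply connected.

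\begin{prop*}
Let $M_0=M_1\times\dots\times M_q$ be the de Rham decomposition of an Einstein symmetric space of nonzero scalar curvature. Let $R$ be an algebraic curvature tensor on $V$ which is spectrally modeled on the curvature tensor $R^0$ of $M_0$. Then there are orthogonal decompositions $V=\bigoplus_{j=1}^q V_j$ and $R=\bigoplus_{j=1}^q R^j$ with the following properties. If $M_j$ has rank at least two, then $R^j$ is congruent to the curvature tensor of $M_j$. If $M_j$ has rank one, then $R^j$ is an Osserman tensor with the Jacobi eigenvalues of $M_j$.

In particular, if no factor has rank one, then $R$ is congruent to $R^0$.
\end{prop*}

\begin{proof}[Proof of the Theorem]
1. By the Proposition, the curvature tensor at $x\in M^n$ is congruent to $f(x)R^0$, with $f(x)>0$. So $M^n$ is Einstein, and $f$ is constant by Schur's lemma. Scale the metric so that $f=1$.

We now argue as in \cite{TV}. On an Einstein manifold, the Lichnerowicz formula has the form $\frac12\Delta\|R\|^2=\|\nabla R\|^2+Q(R)$, where $Q$ is a universal $\mathrm{O}(n)$-invariant polynomial. Applied to $M_0$, it gives $Q(R^0)=0$. Applied to $M^n$, on which $\|R\|$ is constant, it then gives $\nabla R=0$. Locally symmetric spaces with congruent curvature tensors are locally isometric.

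2. Let $R^S$ be the curvature tensor of constant curvature $1$. As $M_0$ is Einstein, $R^0=W^0+cR^S$ for some $c\in\br$. Suppose that the Weyl tensor $W$ at $x$ is spectrally modeled on $fW^0$, $f>0$. For a unit vector $X$, adding $cR^S$ to a tensor adds $c$ to all the eigenvalues of its Jacobi operator on $X^\perp$. Hence $f^{-1}W+cR^S$ is spectrally modeled on $R^0$, and so is congruent to $R^0$. Therefore $W$ is congruent to $fW^0$.

The claim now follows from the main theorem of \cite{N5}, which reads as follows. Let $M_0$ be a symmetric space of dimension $n>5$ with no de Rham factors of constant curvature. Then a smooth manifold whose Weyl tensor at every point is congruent to a positive multiple of that of $M_0$ is locally conformally equivalent to $M_0$.
\end{proof}

\begin{proof}[Proof of the Corollary]
The Jacobi operators of $M^n$ are nonpositive, so its universal cover $\widetilde M$ is contractible. The given map lifts to a homotopy equivalence $S\widetilde M\to SM_0$. The solvable Iwasawa group acts on $M_0$ simply transitively by isometries. Translating vectors to a point $o$ by this group gives a homotopy equivalence $SM_0\to S(T_oM_0)$ which preserves the spectrum. So for every $x\in\widetilde M$ the composition
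\[
S(T_x\widetilde M)\to S\widetilde M\to SM_0\to S(T_oM_0)
\]
preserves the spectrum and has degree $\pm1$. Assertion~1 of the Theorem applies.
\end{proof}

\section{Proof of the Proposition}
\label{s:alg}

We may multiply both tensors by the same nonzero number; a change of sign replaces $M_0$ by its dual. So we assume that $M_0$ is of compact type and that its Ricci operator is the identity. Denote
\[
\kappa(X,Y)=\<R_XY,Y\>=\<R_YX,X\>.
\]
As the Jacobi operators of $R$ are isospectral to those of $R^0$, we have
\begin{equation}\label{eq:norm}
\kappa(X,Y)\ge0,\qquad \Tr R_X=\|X\|^2,\qquad\text{for all } X,Y\in V.
\end{equation}
In particular, the Jacobi operators are positive semidefinite, so
\begin{equation}\label{eq:null}
\kappa(X,Y)=0\iff R_XY=0\iff R_YX=0.
\end{equation}
Let $s_1(X)\ge\dots\ge s_n(X)\ge 0$ be the square roots of the eigenvalues of $R_X$, and let $s=(s_1,\dots,s_n):V\to\br^n$. The map $s$ is continuous. It is smooth on any open set on which the rank of $R_X$ and the multiplicities of its eigenvalues are constant.

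The first lemma does not involve the model.

\begin{lemma}\label{l:lip}
Let $R$ be an algebraic curvature tensor satisfying \eqref{eq:norm}.
\begin{enumerate}[\rm 1.]
\item The map $s$ is $1$-Lipschitz.
\item Let $\Omega\subset V$ be a nonempty open set on which the rank of $R_X$ and the multiplicities of its eigenvalues are constant. Suppose that for every $X\in\Omega$, the differential $ds_X$ preserves lengths on $\ag_X=(\Ker ds_X)^\perp$. Then $\ag_X\subset\Ker R_X$ for $X\in\Omega$. Moreover, $R$ is an orthogonal direct sum of tensors each of which is either Osserman or the curvature tensor of an irreducible symmetric space of compact type and of rank at least two.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Consider a line with direction vector $Z$. Outside a finite subset of the line, the rank and the multiplicities are locally constant. Let $X$ be a point of the line outside that subset, and denote by $s_k'$ the derivative of $s_k$ at $X$ in the direction $Z$.

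Choose an orthonormal basis $Y_k$ with $R_XY_k=s_k^2Y_k$. Each $Y_k$ extends along the line, near $X$, to a smooth unit eigenvector field, so
\[
s_ks_k'=\tfrac12\tfrac{d}{dt}\big|_{t=0}\kappa(X+tZ,Y_k)=\<R_{Y_k}X,Z\>.
\]
Put $c_k=s_k'/s_k$ if $s_k>0$. If $s_k=0$, then $s_k'=0$, and we put $c_k=0$. Let $U_k=Z-c_kX$. In both cases $\kappa(U_k,Y_k)=\kappa(Z,Y_k)-(s_k')^2$. Summing over $k$ and using \eqref{eq:norm} we obtain
\begin{equation}\label{eq:defect}
\|Z\|^2-\|s'\|^2=\sum\nolimits_k\kappa(U_k,Y_k)\ge0.
\end{equation}
This proves assertion 1.

2. Let $X\in\Omega$ and $Z\in\ag_X$, and keep the above notation. By \eqref{eq:defect} and \eqref{eq:null},
\begin{equation}\label{eq:UY}
R_{U_k}Y_k=0,\qquad k=1,\dots,n.
\end{equation}
Taking those $k$ for which $s_k=0$, we see that $R_Z$ vanishes on $\Ker R_X$, which contains $X$. So $\kappa(X,Z)=0$ and $Z\in\Ker R_X$.

We next show that $R(Z,X)=0$. Fix $k$ and write $U=U_k$, $Y=Y_k$. By \eqref{eq:null}, $R_AU=0$ for all $A\in\Ker R_U$. Polarization gives
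\begin{equation}\label{eq:pol}
R(U,A)B+R(U,B)A=0,\qquad\text{for all } A,B\in\Ker R_U.
\end{equation}
As $\kappa(U,X)=\kappa(Z,X)=0$, both $X$ and $Y$ lie in $\Ker R_U$. Hence
\begin{equation}\label{eq:first}
R(U,X)Y=R(Y,U)X.
\end{equation}

Define the symmetric operator $T$ by $TA=R(A,X)U+R(A,U)X$, so that $R_{U+cX}=R_U+cT+c^2R_X$ for all $c\in\br$. We claim that $\<TY,Y_l\>=0$ for all $l$. If $c_l=c_k$, then $Y_l\in\Ker R_U$ by \eqref{eq:UY}. So by the symmetries of $R$ and by \eqref{eq:pol},
\[
\<TY,Y_l\>=\<R(U,Y_l)Y+R(U,Y)Y_l,X\>=0.
\]
If $c=c_k-c_l\ne0$, then $U_l=U+cX$ and $Y_l\perp Y$, so \eqref{eq:UY} gives $0=\<R_{U_l}Y,Y_l\>=c\<TY,Y_l\>$. Thus $TY=0$, that is,
\begin{equation}\label{eq:second}
R(X,Y)U=R(Y,U)X.
\end{equation}
By \eqref{eq:first} and \eqref{eq:second}, the three terms of the first Bianchi identity for $U,X,Y$ are equal, so each of them is zero. Then $R(Z,X)Y_k=R(U,X)Y=0$. As $k$ was arbitrary, $R(Z,X)=0$.

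By the pair symmetry, $\<R(A,B)X,Z\>=0$ for all $A,B\in V$ and $Z\in\ag_X$. This means that $R(A,B)X\in\Ker ds_X$. So the linear vector field $X\mapsto R(A,B)X$ annihilates the polynomials $\Tr R_X^m=\sum_k s_k^{2m}$, $m\ge1$, on $\Omega$, and hence on the whole of $V$. Let $G$ be the identity component of the group of orthogonal transformations which preserve these polynomials. Then $G$ is compact, it preserves $\Spec R_X$, and its Lie algebra contains all the operators $R(A,B)$.

Let $V=\bigoplus_jV_j$ be an orthogonal decomposition into $G$-irreducible subspaces. Every $R(A,B)$ preserves every $V_j$, so $R(V_i,V_j)=0$ for $i\ne j$ by the pair symmetry. Then $R(V_i,V_i)V_j=0$ by the Bianchi identity. Therefore $R=\bigoplus_jR^j$, where $R^j$ is an algebraic curvature tensor on $V_j$ with values in the Lie algebra of $G|_{V_j}$.

If $G$ is transitive on $S(V_j)$, then $R^j$ is Osserman. Otherwise we apply Simons' theorem \cite{Sim} (see also \cite{Olm}): if a compact connected group of orthogonal transformations is irreducible and is not transitive on the unit sphere, then it leaves invariant every algebraic curvature tensor with values in its Lie algebra. So $R^j(A,B).R^j=0$ for all $A,B\in V_j$, and by Cartan's construction $R^j$ is the curvature tensor of a symmetric space. By \eqref{eq:norm} that space is of compact type. It remains to split it into irreducible factors, those of rank one being Osserman.
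\end{proof}

We now turn to the model. Let $\m=T_oM_0$, let $K\subset\mathrm{SO}(\m)$ be the identity component of the isotropy group, and let $\mathfrak k$ be its Lie algebra. Let $\ag\subset\m$ be a Cartan subspace, $r=\dim\ag$. Let $C\subset\ag$ be a closed Weyl chamber, with simple roots $\alpha_1,\dots,\alpha_r$. List the positive restricted roots as $\beta_1,\dots,\beta_{n-r}$, each repeated according to its multiplicity. We identify $\ag^*$ with $\ag$.

The $K$-orbit of $P\in\m$ meets $C$ in a single point $\mu(P)$. We use the following standard facts \cite{Hel,BCO}.
\begin{enumerate}[(a)]
\item $\|\mu(P)-\mu(Q)\|\le\|P-Q\|$ for all $P,Q\in\m$.
\item Let $H_0,H\in C$. If every simple root which vanishes at $H_0$ also vanishes at $H$, then the stabilizer of $H_0$ in $K$ fixes $H$.
\item $\Spec R^0_P$ consists of the numbers $\beta_k(\mu(P))^2$ and of $r$ zeros. In particular, with our normalization, $\sum_k\beta_k(H)^2=\|H\|^2$ for $H\in\ag$.
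\end{enumerate}
Denote $S=S(V)$ and $S_0=S(\m)$. Let $\iota:S\to S_0$ be the map from the Definition. Put $h=\mu\circ\iota$ and extend it to a map $h:V\to C$ which is positively homogeneous of degree one. Then $h$ is continuous and surjective, $\|h(X)\|=\|X\|$, and
\begin{equation}\label{eq:char}
\det(t\,\id-R_X)=t^r\prod\nolimits_k\bigl(t-\beta_k(h(X))^2\bigr),\qquad X\in V.
\end{equation}

\begin{lemma}\label{l:h}
The map $h$ is $1$-Lipschitz.
\end{lemma}

\begin{proof}
The chamber $C$ is a finite union of closed cones on each of which the $\beta_k$ are ordered in a fixed way. If $h(X)$ and $h(Y)$ lie in the same cone, then $\|h(X)-h(Y)\|=\|s(X)-s(Y)\|\le\|X-Y\|$, by (c), \eqref{eq:char} and Lemma~\ref{l:lip}. So any segment in $V$ is covered by finitely many closed sets on each of which $h$ is $1$-Lipschitz.

Start at one end of the segment, and repeatedly move forward to the farthest point which shares one of these sets with the current point. As the sets are closed and finite in number, each step advances until the other end is reached, and no set is used twice. The claim follows from the triangle inequality.
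\end{proof}

The next lemma, which uses the degree, shows that this bound is attained in all directions.

\begin{lemma}\label{l:sub}
For every $X\in V$ and every $H\in C$, there exists $Y\in V$ such that $h(Y)=H$ and $\|X-Y\|=\|h(X)-H\|$.
\end{lemma}

\begin{proof}
As $h$ is homogeneous and preserves norms, it suffices to consider unit vectors $X$ and $H$. We denote the spherical distance by $d$. The map $\iota$ itself need not be Lipschitz. The idea is to remove its motion along the $K$-orbits by parallel transport.

\smallskip
\emph{Step 1. There is a constant $c$ such that for every $\eta>0$, there exist a Lipschitz map $v:S\to\m$ and a smooth $\mathfrak k$-valued $1$-form $\theta$ on $S$ with $\|v-\iota\|\le c\eta$ and}
\begin{equation}\label{eq:cov}
\bigl\|\tfrac{d}{dt}v(\gamma)-\theta(\dot\gamma)v(\gamma)\bigr\|\le1\quad\text{almost everywhere},
\end{equation}
\emph{for every unit speed geodesic $\gamma$ in $S$.}

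Let $\omega\in\ag$ be defined by $\alpha_i(\omega)=1$ for all $i$. For $H\in C$, let $\phi(H)$ be the point of $C$ nearest to $H-2\eta\omega$. The map $\phi$ is $1$-Lipschitz, and $\|\phi(H)-H\|\le2\eta\|\omega\|$. Moreover,
\begin{equation}\label{eq:collapse}
\alpha_i(H)\le2\eta\quad\Longrightarrow\quad\alpha_i(\phi(H))=0.
\end{equation}
Indeed, $\phi(H)=H-2\eta\omega+\sum_jb_j\alpha_j$, where $b_j\ge0$ and $b_j\alpha_j(\phi(H))=0$. If $\alpha_i(\phi(H))>0$, then $b_i=0$. As $\<\alpha_i,\alpha_j\>\le0$ for $j\ne i$, we then get $0<\alpha_i(\phi(H))\le\alpha_i(H)-2\eta$.

Choose a smooth map $\tilde\iota:S\to S_0$ such that $\|\tilde\iota-\iota\|<\eta$ and such that $\tilde h=\mu\circ\tilde\iota$ satisfies $|\alpha_i(\tilde h)-\alpha_i(h)|<\eta$ for all $i$. For $Y\in S$, take any $k\in K$ with $\tilde\iota(Y)=k\tilde h(Y)$ and put
\[
v(Y)=k\,\phi(h(Y)).
\]
Then $\|v-\iota\|\le\|\phi(h)-\tilde h\|+\|\tilde\iota-\iota\|\le c\eta$, with $c=2\|\omega\|+2$.

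To see that $v$ is well defined and Lipschitz, fix $Y_0\in S$ and let $H_0=\tilde h(Y_0)$. On a small neighborhood $\mU$ of $Y_0$, every simple root $\alpha_i$ which vanishes at $H_0$ satisfies $\alpha_i(\tilde h)<\eta$, and hence $\alpha_i(h)<2\eta$. By \eqref{eq:collapse} and (b), the stabilizer of $H_0$ fixes $\phi(h(Y))$ for all $Y\in\mU$.

After shrinking $\mU$, the point $\tilde\iota(Y)$ lies in a tubular neighborhood of the orbit $KH_0$. Its unique nearest point on that orbit can then be written as $k_\mU(Y)H_0$, with a smooth map $k_\mU:\mU\to K$. By (a), this nearest point is also $kH_0$. So $k^{-1}k_\mU(Y)$ fixes $H_0$, and therefore
\[
v=k_\mU\,\phi(h)\quad\text{on }\mU.
\]
Thus $v$ does not depend on the choice of $k$, and it is Lipschitz by Lemma~\ref{l:h}.

For the form $\theta_\mU=dk_\mU\,k_\mU^{-1}$, the vector in \eqref{eq:cov} equals $k_\mU\frac{d}{dt}\phi(h(\gamma))$, which has length at most $1$. Condition \eqref{eq:cov} is convex in $\theta$, so we obtain $\theta$ by gluing the forms $\theta_\mU$ with a partition of unity.

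\smallskip
\emph{Step 2. For every $X\in S$ and $Q\in S_0$, there exists $Y\in S$ such that $h(Y)=\mu(Q)$ and $d(X,Y)\ge d(\iota(X),Q)$.}

If $\mu(Q)=h(-X)$, take $Y=-X$. Otherwise, take $v$ and $\theta$ from Step~1 and put $u=v/\|v\|$. For small $\eta$, the map $u:S\to S_0$ is defined and is homotopic to $\iota$, and $Q$ does not lie on the orbit $Ku(-X)$.

Let $B\subset T_XS$ be the closed ball of radius $\pi$. Define a smooth map $g:B\to K$ by $g(0)=\id$ and by the equation $\frac{d}{dt}g(t\xi)=\theta(\dot\gamma_\xi(t))g(t\xi)$ along the geodesics $\gamma_\xi(t)=\exp_X(t\xi)$. Consider the homotopy
\[
F_\tau:B\to S_0,\qquad F_\tau(\xi)=g(\tau\xi)^{-1}u(\exp_X\xi),\qquad 0\le\tau\le1.
\]
Every $F_\tau$ maps $\partial B$ to the orbit $Ku(-X)$, which misses $Q$. So the degree of $F_\tau$ at $Q$ is defined and does not depend on $\tau$. For $F_0=u\circ\exp_X$ it equals $\deg\iota\ne0$. Hence $F_1(\xi)=Q$ for some $\xi\in B$.

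The point $Y_\eta=\exp_X\xi$ satisfies $\mu(u(Y_\eta))=\mu(Q)$ and $d(X,Y_\eta)=\|\xi\|$. Along a radius of $B$ traversed with unit speed, the derivative of $g^{-1}v$ is $g^{-1}(\dot v-\theta(\dot\gamma)v)$, which has length at most $1$ by \eqref{eq:cov}. As $\|v\|\ge1-c\eta$, the image of the radius under $F_1$ is traversed with speed at most $(1-c\eta)^{-1}$. It starts at $u(X)$, so
\[
d(X,Y_\eta)\ge(1-c\eta)\,d(u(X),Q).
\]
Any limit point $Y$ of the $Y_\eta$, as $\eta\to0$, has the required properties.

\smallskip
\emph{Step 3.} Apply Step~2 to $-X$ and put $P=-\iota(-X)$. Subtracting both distances from $\pi$, we find that for every $Q\in S_0$ there exists $Y\in S$ with
\[
h(Y)=\mu(Q),\qquad d(X,Y)\le d(P,Q).
\]
For $Q=P$ this forces $Y=X$, so $P=kh(X)$ for some $k\in K$. For $Q=kH$ we then obtain $h(Y)=H$ and $d(X,Y)\le d(h(X),H)$. The opposite inequality follows from Lemma~\ref{l:h}.
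\end{proof}

We can now prove the Proposition. Let $C'\subset C$ be a nonempty open convex cone on which the distinct positive roots take distinct positive values. Let $\Omega=h^{-1}(C')$, a nonempty open set. By \eqref{eq:char}, on $\Omega$ the multiplicities of the eigenvalues of $R_X$ are constant and $\dim\Ker R_X=r$. Moreover, $s=\sigma\circ h$ on $\Omega$, where $\sigma:\ag\to\br^n$ lists the $\beta_k$ in their order on $C'$, followed by $r$ zeros. By (c), $\sigma$ is a linear isometric embedding. So $h$ is smooth on $\Omega$, and $\Ker dh_X=\Ker ds_X$.

Fix $X\in\Omega$. As $\|dh_X\|\le1$, the vectors whose length is preserved by $dh_X$ form a linear subspace $E\subset(\Ker dh_X)^\perp=\ag_X$. It contains $X$, because $dh_X(X)=h(X)$ by homogeneity.

Let $H\in C$, and let $Y$ be as in Lemma~\ref{l:sub}. A $1$-Lipschitz map of Euclidean spaces which preserves the distance between two points is affine on the segment joining them. So $dh_X(Y-X)=H-h(X)$. It follows that $Y-X\in E$, and then that $Y\in E$ and $dh_X(Y)=H$. As $C$ spans $\ag$, the map $dh_X:E\to\ag$ is a surjective isometry, and so $E=\ag_X$. Its inverse $L:\ag\to\ag_X$ takes $H$ to $Y$, so
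\begin{equation}\label{eq:L}
h(LH)=H,\qquad\text{for all } H\in C.
\end{equation}

The assumptions of assertion~2 of Lemma~\ref{l:lip} are therefore satisfied. We get $V=\bigoplus_jV_j$ and $R=\bigoplus_jR^j$, where each $R^j$ is either Osserman or the curvature tensor of an irreducible symmetric space of compact type and of rank at least two. Comparing dimensions, we also get $\ag_X=\Ker R_X$ for $X\in\Omega$. It remains to identify the summands.

Choose $X\in\Omega$ such that all its components $X_j\in V_j$ are nonzero, and are regular in the summands of the second kind. Then $\ag_X=\bigoplus_j\ag_j$, where $\ag_j=\Ker R^j_{X_j}\subset V_j$. For a summand of the second kind, $\ag_j$ is a Cartan subspace. By \eqref{eq:char} and \eqref{eq:L}, the polynomial identity
\[
\prod\nolimits_j\det\bigl(t\,\id-R^j_{Z_j}\bigr)=t^r\prod\nolimits_k\bigl(t-\beta_k(L^{-1}Z)^2\bigr)
\]
holds for $Z=\sum_jZ_j\in L(C)$, and hence for all $Z\in\ag_X$.

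The $j$-th determinant on the left is a product of factors $t-\psi(Z_j)$, where $\psi$ is a quadratic form on $\ag_j$. For a summand of the second kind, the nonzero forms $\psi$ are the squares of its positive roots, repeated according to their multiplicities. For an Osserman summand, they are multiples of $\|Z_j\|^2$, and at least one is nonzero by \eqref{eq:norm}. By unique factorization, each nonzero $\psi$ is the square of a linear form, so $\dim\ag_j=1$ for an Osserman summand.

Unique factorization also shows that the isometry $L$ takes the root system of $M_0$, with its multiplicities, to a union of nonempty, mutually orthogonal sets $\Delta_j\subset\ag_j$. Each $\Delta_j$ either lies on a line or is the irreducible root system of the summand $R^j$. So the $\Delta_j$ are the irreducible components of the root system of $M_0$. After renumbering, $\Delta_j$ is the root system of $M_j$, with the same multiplicities.

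If $M_j$ has rank one, this says that $R^j$ is Osserman with the Jacobi eigenvalues of $M_j$. Otherwise $R^j$ is of the second kind. By the classification, an irreducible simply connected symmetric space of compact type is determined up to isometry by its restricted root system, as a subset of a Euclidean space, together with the multiplicities \cite[Chapter~X, Table~VI]{Hel}. So $R^j$ is congruent to the curvature tensor of $M_j$. This proves the Proposition. \qed

\section{Two Examples}
\label{s:ex}

Both examples are Clifford tensors in the sense of \cite{GSV}. Given anticommuting orthogonal complex structures $J_1,J_2,J_3$ on $\br^{4k}$, $k\ge2$, and real numbers $\lambda_1,\lambda_2,\lambda_3$, there is an algebraic curvature tensor with the Jacobi operators
\begin{equation}\label{eq:cliff}
R_XY=\|X\|^2Y-\<X,Y\>X+\sum\nolimits_{i=1}^3(\lambda_i-1)\<J_iX,Y\>J_iX.
\end{equation}
It is Osserman: for a unit vector $X$, the eigenvalues are $0,\lambda_1,\lambda_2,\lambda_3$, and $1$ repeated $4k-4$ times.

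First, the Proposition fails for maps of degree zero. Let $M_0=SO(2k+2)/(SO(2)\times SO(2k))$, an irreducible space of rank two and dimension $4k$. With a suitable scaling, its positive roots in orthonormal coordinates on $\ag$ are $2x_1$ and $2x_2$, of multiplicity $1$, and $x_1\pm x_2$, of multiplicity $2k-2$. At the unit vector $H=(1,0)$, the spectrum is that of \eqref{eq:cliff} with $(\lambda_1,\lambda_2,\lambda_3)=(4,0,0)$. So the constant map $\iota\equiv H$ preserves the spectrum. But $R$ is Osserman and $R^0$ is not, so they are not congruent. We do not know whether the assumption of nonzero degree can be weakened to the assumption that $R$ and $R^0$ have the same \emph{set} of spectra on their unit spheres.

Second, a rank-one factor need not be determined by its spectrum. Take $\br^{4k}=\mathbb H^k$ with its standard complex structures $J_1,J_2,J_3=J_1J_2$, and let all $\lambda_i=4$. Then \eqref{eq:cliff} gives the curvature tensor of $\mathbb HP^k$. Now replace $J_3$ by $J_3D$, where $D=\operatorname{diag}(1,\dots,1,-1)$. This does not change the spectrum.

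For a unit vector $X$, let $E_X$ be the sum of $\br X$ and the $4$-eigenspace of $R_X$. For $\mathbb HP^k$ we have $E_Y=E_X$ for all unit $Y\in E_X$. For the modified tensor and $X$ with $DX\ne\pm X$, the vector $Y=J_1X$ lies in $E_X=\Span(X,J_1X,J_2X,J_3DX)$, while $J_3X$ lies in $E_Y$ and not in $E_X$. So the two tensors are not congruent. This is why the rank-one results need the second Bianchi identity to identify the tensor, while in higher rank the spectrum at a single point is enough.

\end{document}
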